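\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\I{{\mathcal I}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\J{{\mathsf J}}
\def\T{{\mathsf T}}
\def\Ad{{\mathrm{Ad}\,}}
\def\Aut{{\mathrm{Aut}}}
\def\Tr{{\mathrm{Tr}\,}}
\def\id{{\mathrm{id}}}
\def\lan{\langle}
\def\ran{\rangle}

\title{On orbifold nets associated with compact groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For any conformal net $\A$ and any compact group $G$ of automorphisms, we show that each irreducible representation of $\A^G$ occurs in an irreducible twisted representation of $\A$. When $\A$ is completely rational we count the twisted representations for automorphisms of any order, and we list all irreducible representations of $\A^G$ with their indices. For affine nets the twisted representations are identified with integrable modules of twisted affine algebras. As an application we compute the fusion of two continuum sectors of the Virasoro net with $c=1$.
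\end{abstract}

\section{Introduction}

Let $\A$ be a conformal net and let $G$ be a compact group of automorphisms of $\A$. For $g\in G$, a $g$-twisted representation of $\A$ (cf.\ Def.~\ref{twisted}) restricts to a representation of the fixed point net $\A^G$. The basic problem of orbifold theory is to decide whether all irreducible representations of $\A^G$ are found in this way, and to list them. Xu \cite[Th.~3.9]{X} solved it for $SU(n)_k$ and the group $\Z_2$ generated by complex conjugation. He showed that the irreducible twisted solitons correspond to the level $k$ representations of the twisted loop group, and deduced the list for the orbifold.

For finite $G$ the problem is now well understood. M\"uger \cite{Mu} described the representations of $\A^G$ as equivariant twisted representations when $\A$ is completely rational, and Mar\'in-Salvador \cite{MS2} removed the rationality assumption. The twisted sectors are counted in \cite{Bi}. For finite orbifolds of vertex operator algebras see \cite{DRX,Reg}, and for the comparison of strongly rational vertex operator algebras with nets see \cite{G1,OA}. For infinite $G$ the inclusion $\A^G\subset\A$ has infinite index, and $\A^G$ can have a continuum of sectors of infinite index \cite{C2}. The results on the full list of sectors that we know of in this case concern particular models.

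In this paper we treat all compact groups. Our main result, Th.~\ref{main}, states first that every irreducible representation of $\A^G$ is contained in an irreducible $g$-twisted representation $\pi$ of $\A$. The conjugacy class of $g$ is unique, and every class occurs. This part needs no assumption on $\A$ or $G$. If $\A$ is completely rational, the irreducible representations of $\A^G$ correspond bijectively to the $G$-orbits of pairs $(\pi,\xi)$, where $\xi$ is an irreducible projective representation of the stabilizer $G_\pi$ with the multiplier determined by $\pi$. Their dimensions are
\[
d(\rho_{\pi,\xi})=[G:G_\pi]\,\dim\xi\;d(\pi).
\]
Moreover, whatever the order of $g$, each such $\pi$ has finite index, and their number equals the number of $g$-invariant sectors of $\A$ (Th.~\ref{count}). In Th.~\ref{affine} we identify them for every simple group, level and automorphism. Thus both parts of Xu's theorem extend to all closed groups of automorphisms of a simple Lie group.

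For a net which is not completely rational, the parametrization by pairs is proved under a type I condition on $\pi$ (Def.~\ref{regular}). It covers all sectors of finite index and all $\pi$ with a finite dimensional energy eigenspace. We do not know whether the condition can fail.

The methods used for finite groups rest on the finite index of $\A^G\subset\A$. In particular the count in \cite{X} applies \cite{BEK} to this inclusion. We argue differently. The twisted representations are constructed and counted by comparing the Longo--Xu soliton \cite{LX} of $\A\otimes\A$ with its transform under $g\otimes1$, and no orbifold enters. The twist of a sector of $\A^G$ is obtained from Tannaka duality, and the list is obtained by Mackey's little group method (cf.\ \cite{Ta}).

After the preliminaries in \S2, we prove the general results in \S3 and treat affine nets in \S4. In \S5 we express the fusion rules of $\A^G$ as direct integrals over double cosets. For the Virasoro net with $c=1$ this gives the rule found in the physics literature by Runkel and Watts \cite{RW}.

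\section{Conformal nets on $S^1$}

We write $S^1=\R/\Z$. A conformal net $\A$ is an irreducible, local, diffeomorphism covariant net as in \cite[\S2]{X}, with vacuum $\Omega$, Hilbert space $\H\ne\mathbb C\Omega$, and projective representation $U$ of $\mathrm{Diff}(S^1)$. All Hilbert spaces are separable. The local algebras are type III factors, and $\A$ satisfies additivity, Haag duality and the split property \cite{GF,GL,MTW}.

Let $\I$ be the set of non-empty open intervals of $\R$ of length less than $1$. For $I\in\I$, $\A(I)$ denotes the algebra of the image of $I$ in $S^1$. Thus $\A(I+1)=\A(I)$.

\subsection{The orbifolds}

An automorphism of $\A$ is a unitary $a$ which fixes $\Omega$ and normalizes every $\A(I)$. We write $a(x)=axa^*$. The group $\Aut(\A)$ is compact and metrizable \cite{DL}, and it commutes with $U$ \cite{CKLW}. Throughout, $G$ is a closed subgroup, $\B=\A^G$ is the fixed point net on $\H^G$, and $E(x)=\int_Ga(x)\,da$.

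Let $\sigma$ be a finite dimensional unitary matrix representation of $G$. A rectangular matrix $X$ over $\A(I)$ is a \emph{$\sigma$-eigenmatrix} if $a(X)=X\sigma(a)$ for all $a\in G$. By the Peter--Weyl theorem the entries of eigenmatrices span a weakly dense subspace of $\A(I)$. The action of $G$ on $\A(I)$ is faithful, $\B(I)'\cap\A(I)=\mathbb C$ \cite{C1}, and $\B(I)$ has type III. For such an action it is standard (cf.\ \cite{ILP}) that
\begin{equation}\label{W}
\text{every $\sigma$ has a unitary square eigenmatrix $W$ over $\A(I)$.}
\end{equation}
If $X$ is a $\sigma$-eigenmatrix over $\A(J)$ with $J\supset I$, then $XW^*$ has entries in $\B(J)$. Hence $\A(J)=\B(J)\vee\A(I)$.

\subsection{Twisted representations and solitons}

\begin{definition}\label{twisted}
A lifted representation $\pi$ of $\A$ is a family of unital normal representations $\pi_I$ of $\A(I)$, $I\in\I$, on one Hilbert space $\H_\pi$, compatible with inclusions of intervals of $\R$. It is $g$-twisted if $\pi_{I+1}=\pi_I\circ g$ for all $I$. It is $G$-periodic if $\pi_{I+1}=\pi_I$ on $\B(I)$ for all $I$.
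\end{definition}

Twisted representations in this form are used in \cite{MS1,MS2}. Their restrictions to one period are the twisted solitons of \cite{Mu,X}. The $1$-twisted ones are the ordinary representations of $\A$, and a $G$-periodic one restricts to an ordinary representation $\pi|_\B$ of $\B$. We write $\pi(\A)''$ for the von Neumann algebra generated by all the $\pi_I(\A(I))$. If $\pi$ is $g$-twisted, then ${}^a\pi:=\pi\circ a^{-1}$ is $aga^{-1}$-twisted. By locality and additivity, the ranges of $\pi_I$ and $\pi_J$ commute whenever $I\cap J=\emptyset$ and $I\cup J$ has diameter at most $1$.

\begin{lemma}\label{disint}
Let $\pi$ be $G$-periodic (resp.\ $g$-twisted) and let $D\subset\pi(\A)'$ be an abelian von Neumann algebra. Then $\pi=\int^\oplus\pi_y\,dy$ with diagonal algebra $D$, where almost every $\pi_y$ is a $G$-periodic (resp.\ $g$-twisted) lifted representation.
\end{lemma}

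\begin{proof}
The argument is that of \cite[App.~C]{KLM}. For intervals with rational endpoints and $\bar I\subset J$ choose type I factors $\A(I)\subset F_{IJ}\subset\A(J)$. Choose separable weakly dense $C^*$-algebras $\mathfrak C_J=\mathfrak C_{J+1}\subset\A(J)$, increasing in $J$, which contain the compact ideals of all the $F_{IJ}$. We arrange that $\mathfrak C_J\cap\B(J)$ is weakly dense in $\B(J)$ (resp.\ that $\mathfrak C_J$ is $g$-invariant). Disintegrate the representations of these countably many algebras. In almost every fibre all the compact ideals act non-degenerately. There the representation of $\mathfrak C_I$ is the restriction of a normal representation of $F_{IJ}$, so it extends normally to $\A(I)$. The required identities hold almost everywhere on countable dense sets, and they extend by normality.
\end{proof}

Hence the disintegration theory of separable $C^*$-algebras \cite[\S8]{Di} applies. If $D$ is maximal abelian, almost all fibres are irreducible. If $D$ is the centre, then outside a null set they are pairwise disjoint factor representations.

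We fix
\[
I_-=(-\tfrac23,\tfrac16),\quad I_0=(\tfrac16,\tfrac13),\quad I_+=(-\tfrac16,\tfrac23),\quad M=\A((0,\tfrac12)).
\]
By additivity a $g$-twisted representation is determined by $\pi_{I_-}$ and $\pi_{I_+}$. We call a lifted representation \emph{localized} if $\H_\pi=\H$ and $\pi_{I_-}=\id$. Since $\A(I_-)$ has type III, every non-zero lifted representation is equivalent to a localized one. By Haag duality, a localized $\pi$ maps $\A(J)$ into itself for $I_0\subset J\subset I_+$, and intertwiners of localized representations lie in $\A(I_0)$. A localized version of ${}^a\pi$ is then $a\circ\pi\circ a^{-1}$.

Let $\pi$ be twisted, and let $\phi$ be a diffeomorphism supported in a short interval $J$, regarded as a periodic diffeomorphism of $\R$. Then
\begin{equation}\label{cov}
\Ad\pi_J(U(\phi))\circ\pi_L=\pi_{\phi L}\circ\Ad U(\phi).
\end{equation}
Indeed, by additivity we may assume that $L$ is short. If $J$ and $L$ are disjoint modulo $\Z$, (\ref{cov}) is locality. Otherwise $L$ and some $J+n$ lie in a common short interval, and $\pi_{J+n}(U(\phi))=\pi_J(U(\phi))$.

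We recall the product of twisted representations \cite{Mu,MS1} in the form that we need. The gluing argument is as in \cite{BDH}.

\begin{lemma}\label{product}
Let $\pi,\pi'$ be localized and twisted by $g,h$ respectively. There is a unique localized $gh$-twisted representation $\pi\pi'$ with $(\pi\pi')_{I_+}=\pi_{I_+}\circ\pi'_{I_+}$.
\end{lemma}

\begin{proof}
For $L$ of length at most $1/6$ put $\kappa_L=(gh)^n$ if $L\subset I_-+n$, and $\kappa_L=\pi_{I_+}\pi'_{I_+}(gh)^n$ if $L\subset I_++n$. These definitions agree on overlaps. If two such intervals are disjoint modulo $\Z$, the ranges commute. This is clear if both lie in $I_+$, or both in $I_-$, modulo $\Z$. Otherwise one range lies in $M$ and the other in $M'$. So (\ref{cov}) holds for $\kappa$ and short intervals.

Given $I\in\I$, choose $\phi=\phi_1\cdots\phi_n$ with each $\phi_i$ supported in a short interval $J_i$, such that $\phi I$ has length at most $1/6$. Put $v=\prod_i\kappa_{J_i}(U(\phi_i))$. By (\ref{cov}) the normal representation $\Ad v^*\circ\kappa_{\phi I}\circ\Ad U(\phi)$ of $\A(I)$ agrees with $\kappa_L$ for all sufficiently short $L\subset I$. By additivity these representations define $\pi\pi'$.
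\end{proof}

The product passes to equivalence classes and distributes over direct sums. For localized $\pi$ let $d(\pi)\in[1,\infty]$ be the square root of the minimal index of $\pi(M)\subset M$. Since $\pi(\A)'\subset\pi(M)'\cap M$, a representation of finite index has a finite dimensional commutant.

The modular conjugation $j$ of $(M,\Omega)$ implements the reflection $t\mapsto-t$ and commutes with $\Aut(\A)$. If $\pi$ is $g$-twisted and acts on $\H$, then $\bar\pi_I(x)=j\pi_{-I}(jxj)j$ is $g^{-1}$-twisted. The $M$-$M$ bimodule of $\bar\pi$ is the conjugate of that of $\pi$.

\subsection{Complete rationality}

The net $\A$ is \emph{completely rational} if it is split and strongly additive and the index $\mu$ of its two-interval inclusion is finite. By \cite{KLM}, every representation of $\A$ is then a direct sum of irreducible ones. These fall into finitely many classes $\lambda$, and $\sum_\lambda d(\lambda)^2=\mu$. The net $\A\otimes\A$ is also completely rational, with sectors $\lambda\otimes\lambda'$.

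Let $\pi,\pi'$ be localized $g$-twisted representations of such a net, and let $t\in M$ intertwine their restrictions to $M$. Then $t$ commutes with $\A((0,\frac16))$, $\A((\frac13,\frac12))$ and $M'$. By strong additivity it commutes with $\A(I_-)$, so it intertwines $\pi$ and $\pi'$. Hence the calculus of sectors of $M$ applies to twisted representations. In particular, for finite index we have $1\prec\pi\bar\pi$ and Frobenius reciprocity for $\lan\pi,\pi'\ran=\dim\mathrm{Hom}(\pi,\pi')$.

\section{Orbifold nets associated with compact groups}

\subsection{Construction of twisted representations}

Let $\Phi_I:\A(I)\to\A(I/2)$ be implemented by a diffeomorphism which equals $t\mapsto t/2$ on $I$. The intervals $I/2$ and $(I+1)/2$ have disjoint closures in $S^1$. By the split property,
\[
s_I(x\otimes y)=\Phi_I(x)\,\Phi_{I+1}(y)
\]
defines a lifted representation of $\A\otimes\A$ on $\H$. Since $\Phi_{I+2}=\Phi_I$, it is twisted by the flip $\varsigma$. This is the soliton of Longo and Xu \cite{LX}; for its use beyond rational nets see also \cite{G2}. For $g\in\Aut(\A)$ we put
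\[
s_g={}^{g\otimes1}s,\qquad\Theta=s_gs .
\]

\begin{proposition}\label{exist}
Every automorphism $g$ of a conformal net has an irreducible $g$-twisted representation.
\end{proposition}

\begin{proof}
The twist of $s_g$ is $(g\otimes1)\varsigma(g^{-1}\otimes1)=(g\otimes g^{-1})\varsigma$. So $\Theta$ is $(g\otimes g^{-1})$-twisted. Restrict it to $\A\otimes1$ and apply Lemma~\ref{disint}.
\end{proof}

\subsection{Counting of the irreducible twisted representations}

In this subsection $\A$ is completely rational. By \cite{KLM,LX},
\begin{equation}\label{ss}
\bar s\cong s,\qquad d(s)^2=\mu,\qquad s^2\cong\bigoplus_\lambda\lambda\otimes\bar\lambda .
\end{equation}
We recall the reason. The first formula holds because halving commutes with $t\mapsto-t$, and the second is the definition of $\mu$. Both $s(\lambda\otimes1)$ and $s(1\otimes\lambda)$ are obtained by applying to the values of $s$ a copy of $\lambda$, localized in $I_0/2$ or $(I_0+1)/2$ respectively. So they are equivalent, and $\lambda\otimes\bar\lambda\prec s^2$ by reciprocity. Comparing dimensions gives the third formula.

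\begin{theorem}\label{count}
Let $\A$ be completely rational and let $g\in\Aut(\A)$ have any order. Every $g$-twisted representation is a direct sum of irreducible ones, and these have finite index. Their classes $\pi$ satisfy
\[
\sum_\pi d(\pi)^2=\mu,\qquad \#\{\pi\}=\#\{\lambda:{}^g\lambda\cong\lambda\}.
\]
\end{theorem}

\begin{proof}
Let $\pi$ be irreducible and $g$-twisted. The representation $\bar\Theta(\pi\otimes\bar\pi)$ of $\A\otimes\A$ is untwisted, so it is a direct sum of representations of finite index. Since $d(\Theta)=\mu<\infty$, the same holds for $\Theta\bar\Theta(\pi\otimes\bar\pi)$. The latter contains the irreducible representation $\pi\otimes\bar\pi$. Hence $\pi\otimes\bar\pi$, and therefore $\pi$, has finite index.

Fix one such $\pi_0$ by Prop.~\ref{exist}. Any $g$-twisted $\tau$ is contained in $\pi_0(\bar\pi_0\tau)$, and $\bar\pi_0\tau$ is untwisted. So $\tau$ is a direct sum of irreducible summands of the finitely many $\pi_0\lambda$. By reciprocity,
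\[
d(\pi_0)\mu=\sum_{\lambda,\pi}d(\lambda)\lan\pi_0\lambda,\pi\ran d(\pi)
=\sum_\pi d(\bar\pi_0\pi)d(\pi)=d(\pi_0)\sum_\pi d(\pi)^2 .
\]

It remains to count. By what we have proved, the restrictions of $\Theta$ to the two tensor factors are direct sums of irreducibles. So $\Theta\cong\bigoplus m_{\pi\pi'}\,\pi\otimes\bar\pi'$, where $\pi,\pi'$ run over the irreducible $g$-twisted classes and
\[
m_{\pi\pi'}=\lan s_gs,\pi\otimes\bar\pi'\ran=\lan s(1\otimes\pi'),s_g(\pi\otimes1)\ran .
\]
By (\ref{ss}) we have $\bar s_g\cong s_g$ and $s_g^2\cong\bigoplus_\lambda{}^g\lambda\otimes\bar\lambda$. Therefore
\[
\lan s_g(\pi\otimes1),s_g(\pi'\otimes1)\ran=\lan s_g^2,\pi'\bar\pi\otimes1\ran=\lan1,\pi'\bar\pi\ran=\delta_{\pi\pi'}.
\]
Thus the $s_g(\pi\otimes1)$ are irreducible and pairwise inequivalent. The same computation applies to the $s(1\otimes\pi')$. So each row and each column of $m$ has at most one non-zero entry. Such an entry equals $1$ and forces $d(\pi)=d(\pi')$. It follows that $\mu=d(\Theta)$ is the sum of $d(\pi)^2$ over the non-zero rows. Hence no row vanishes, and $m$ is a permutation matrix. Finally,
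\[
\#\{\pi\}=\lan\Theta,\Theta\ran=\lan s_g^2,s^2\ran=\#\{\lambda:{}^g\lambda\cong\lambda\}.\qedhere
\]
\end{proof}

\subsection{Induction and restriction}

Now $\A$ is again an arbitrary conformal net. The matrices $C_\sigma$ in the next proof play the role of the monodromy operators used for finite groups in \cite{Mu,X}.

\begin{lemma}\label{tannaka}
A $G$-periodic factor representation $\pi$ is $g$-twisted for some $g\in G$.
\end{lemma}

\begin{proof}
With $W$ as in (\ref{W}) put $C_\sigma=\pi_I(W)^*\pi_{I+1}(W)$. If $X$ is a $\sigma$-eigenmatrix over $\A(I)$, then $\pi_I$ and $\pi_{I+1}$ agree on $XW^*$. Hence
\begin{equation}\label{C}
\pi_{I+1}(X)=\pi_I(X)\,C_\sigma .
\end{equation}
So $C_\sigma$ does not depend on $W$. It is unchanged when $I$ is enlarged, so it does not depend on $I$ either. Given $J=(p,q)\in\I$, choose $I\subset(q-1,p)$. Then the ranges of both $\pi_I$ and $\pi_{I+1}$ commute with that of $\pi_J$. Thus the entries of $C_\sigma$ are central in $\pi(\A)''$, and $C_\sigma$ is a unitary scalar matrix.

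Apply (\ref{C}) to $X=Wt$ with $t\in\mathrm{Hom}(\sigma',\sigma)$. This gives $C_\sigma t=tC_{\sigma'}$. Applying it to the Kronecker product of two unitary eigenmatrices gives $C_{\sigma\otimes\sigma'}=C_\sigma\otimes C_{\sigma'}$. By Tannaka duality there is $g\in G$ with $C_\sigma=\sigma(g)$ for all $\sigma$. Now (\ref{C}) says that $\pi_{I+1}=\pi_I\circ g$ on a weakly dense subspace.
\end{proof}

An \emph{equivariant representation} is a $G$-periodic $\pi$ together with a continuous unitary representation $V$ of $G$ on $\H_\pi$ such that $V_a\pi_I(x)V_a^*=\pi_I(a(x))$. Morphisms intertwine both $\pi$ and $V$. Let $\pi^G$ be the representation of $\B$ on the fixed vectors. The inverse functor below is a version on the whole circle of the induction of \cite{LR}.

\begin{proposition}\label{equiv}
The functor $\pi\mapsto\pi^G$ is an equivalence from equivariant representations of $\A$ to representations of $\B$. We denote its inverse by $\rho\mapsto\hat\rho$.
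\end{proposition}

\begin{proof}
We first show that in any normal covariant representation $(\pi_I,V)$ of $(\A(I),G)$ the fixed vectors are cyclic for $\A(I)$. Let $\eta$ be a column of vectors with $V_a\eta=\sigma(a)^{-1}\eta$. Then $\zeta=\pi_I(W)\eta$ is fixed and $\eta=\pi_I(W)^*\zeta$. The entries of such columns are total by the Peter--Weyl theorem, which proves the claim.

For a representation $\rho$ of $\B$, let $\K_I$ be the separated completion of $\A(I)\odot\H_\rho$ for
\[
\lan x\otimes\eta,y\otimes\eta'\ran=\lan\rho_I(E(y^*x))\eta,\eta'\ran .
\]
It carries a normal covariant representation of $(\A(I),G)$ with fixed subspace $1\otimes\H_\rho$. If $\rho=\pi^G$, the map $x\otimes\eta\mapsto\pi_I(x)\eta$ is an isometry from $\K_I$ to $\H_\pi$, and it is onto by cyclicity. So an intertwiner $t:\pi_1^G\to\pi_2^G$ extends uniquely to an operator $t_I=1\otimes t$ intertwining the actions of $\A(I)$, and $t_I$ is equivariant. By uniqueness $t_I=t_J$ for $I\subset J$, so $t_I$ is independent of $I$. Thus the functor is fully faithful.

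Now let $\rho$ be arbitrary. For $I\subset J$ the natural isometry $\K_I\to\K_J$ is onto by cyclicity. These unitaries are transitive, so they define a local system of Hilbert spaces on $\R$. As $\R$ is simply connected, they identify all the $\K_I$ with one space. On it we obtain a lifted representation $\hat\rho$ and a covariant action of $G$ with fixed subspace $\H_\rho$.

To check periodicity, let $x\in\B(I)$ and choose $J$ between $I$ and $I+1$. Both $\hat\rho_I(x)$ and $\hat\rho_{I+1}(x)$ commute with $\hat\rho_J(\A(J))$. They agree on $\H_\rho$, which is cyclic for this algebra. Hence they are equal.
\end{proof}

If $\rho$ is localized, then $\K_{I_-}=\H$ with the vacuum actions of $\A(I_-)$ and $G$. So \emph{every non-zero equivariant representation is equivalent to a localized one with $V_a=a$}. In this form $\hat\rho_{I_+}$ is an endomorphism which commutes with $G$ and extends $\rho_{I_+}$. The next lemma is a familiar property of induction (cf.\ \cite{C2}).

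\begin{lemma}\label{dim}
$d(\hat\rho)=d(\rho)$.
\end{lemma}

\begin{proof}
Put $N=M^G$. Suppose $d(\hat\rho)<\infty$. The minimal expectation of $M$ onto $\hat\rho(M)$ is unique, so it commutes with $G$. It restricts to an expectation of $N$ onto $\rho(N)$ which satisfies the same Pimsner--Popa inequality. Hence $d(\rho)\le d(\hat\rho)$.

Suppose $d(\rho)<\infty$. The representation $\rho$ is M\"obius covariant with positive energy \cite{DFK,W1}. By \cite{GL} there are a localized conjugate $\rho'$ and intertwiners $1\to\rho'\rho$ and $1\to\rho\rho'$ which form a standard solution of the conjugate equations. They lie in $\B(I_0)$, so they commute with $\A((0,\frac16))$, where $\hat\rho$ and $\hat\rho'$ act trivially. Since $M=N\vee\A((0,\frac16))$, they also solve the conjugate equations for $\hat\rho$ and $\hat\rho'$. Hence $d(\hat\rho)\le d(\rho)$.
\end{proof}

\subsection{The list of irreducible representations}

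Let $\pi$ be an irreducible $g$-twisted representation with $g\in G$. On $L^2(G,\H_\pi)$ consider
\[
\Pi=\int_G^\oplus{}^a\pi\,da ,
\]
with $G$ acting by left translation. It is equivariant, and $\Pi^G=\pi|_\B$ on the constant functions. The fibres are irreducible, so the centre of $\Pi(\A)''$ lies in $L^\infty(G)$. It is invariant under left translation, so it equals $L^\infty(G/H)$ for a closed subgroup $H$. In particular every non-zero $G$-invariant projection in $\Pi(\A)'$ has central support $1$. By Prop.~\ref{equiv},
\begin{equation}\label{quasi}
0\ne\rho\prec\pi|_\B\quad\Longrightarrow\quad\hat\rho\text{ is quasi-equivalent to }\Pi
\end{equation}
as a lifted representation.

\begin{definition}\label{regular}
We call $\pi$ regular if $\Pi(\A)''$ has type I.
\end{definition}

\begin{lemma}\label{isregular}
Each of the following conditions implies that $\pi$ is regular:

(1) $\A$ is completely rational;

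(2) $\pi|_\B$ contains a representation of finite index;

(3) $\pi(\B)''$ contains a non-zero projection of finite rank.
\end{lemma}

\begin{proof}
(1) Almost every fibre in the central decomposition of $\Pi$ is twisted by Lemma~\ref{tannaka}, and so has type I by Th.~\ref{count}.

(2) If $\rho\prec\pi|_\B$ has finite index, then $\hat\rho(\A)'$ is finite dimensional by Lemma~\ref{dim}. Now use (\ref{quasi}).

(3) A projection of rank $n$ in $\pi(\B)''$ gives a constant projection in $\Pi(\A)''$. It has central support $1$, and its corner embeds in $M_n(L^\infty(G))$, so the corner has type I.
\end{proof}

The conformal Hamiltonian of $\pi$ is affiliated with $\pi(\B)''$ \cite{DFK}. So (3) holds as soon as it has a non-zero finite dimensional eigenspace.

Put $G_\pi=\{a\in G:{}^a\pi\cong\pi\}$ and
\[
\tilde G_\pi=\{(h,v)\in G\times U(\H_\pi):\ \Ad v\circ\pi_I=\pi_I\circ h\text{ for all }I\}.
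\]
This is a central extension of $G_\pi$ by $U(1)$. Let $\Xi_\pi$ be the set of classes of continuous irreducible unitary representations $\xi$ of $\tilde G_\pi$ with $\xi(1,z)=z$ for $z\in U(1)$.

\begin{proposition}\label{SW}
Let $\pi$ be regular. Then $G_\pi$ and $\tilde G_\pi$ are compact. Under the joint action of $\tilde G_\pi$ and $\B$,
\[
\H_\pi\cong\bigoplus_{\xi\in\Xi_\pi}\xi\otimes\rho_{\pi,\xi},
\]
where the $\rho_{\pi,\xi}$ are non-zero, irreducible and pairwise inequivalent. Moreover
\begin{equation}\label{index}
d(\rho_{\pi,\xi})=[G:G_\pi]\,\dim\xi\;d(\pi)\in[1,\infty].
\end{equation}
\end{proposition}

\begin{proof}
We first show that $G_\pi=H$. The fibres of the central decomposition of $\Pi$ are $\Pi_{aH}=\int_H^\oplus{}^{ah}\pi\,dh$. Outside a null set they are pairwise disjoint type I factor representations. Since $\Pi_{aH}={}^a(\Pi_H)$, the representation $\Pi_H$ is itself a type I factor representation. So the ${}^h\pi$ are mutually equivalent for $h$ in a conull set $S\subset H$, and $H=S^{-1}S\subset G_\pi$. Conversely, let $b\in G_\pi$. Then $\Pi_{abH}$ and $\Pi_{aH}$ are both multiples of ${}^a\pi$. For almost every $a$ both cosets avoid the null set, and so $b\in H$.

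The group $\tilde G_\pi$ is closed in the Polish group $G\times U(\H_\pi)$. By the open mapping theorem $\tilde G_\pi/U(1)$ is homeomorphic to $H$, so $\tilde G_\pi$ is compact. It acts on $L^2(G,\H_\pi)$ by $(R_{(h,v)}f)(a)=vf(ah)$. This action commutes with $\Pi$ and with left translation, and $R_{(h,v)}$ restricts to $v$ on constant functions.

Let $c:G/H\to G$ be a Borel section. Let $\mathcal L\subset L^2(\tilde G_\pi)$ consist of the functions with $F(h,zv)=zF(h,v)$ for $z\in U(1)$. The formula $\tilde f(y,(h,v))=vf(c(y)h)$ defines a unitary from $L^2(G,\H_\pi)$ onto $L^2(G/H,\H_\pi)\otimes\mathcal L$. It carries $R$ to right translation on $\mathcal L$, and it carries $\Pi$ to
\begin{equation}\label{model}
\Big(\int_{G/H}^\oplus{}^{c(y)}\pi\,dy\Big)\otimes1_{\mathcal L}.
\end{equation}
The fibres are irreducible and $\Pi(\A)''$ contains $L^\infty(G/H)$. Hence $\Pi(\A)''=L^\infty(G/H,B(\H_\pi))\otimes1$.

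Let $T\in B(\H_\pi)$ commute with $v$ for all $(h,v)\in\tilde G_\pi$. Pointwise multiplication by $T$ becomes $T\otimes1$, so it belongs to $\Pi(\A)''$. By Prop.~\ref{equiv} any $t\in\pi(\B)'$ extends to an element of $\Pi(\A)'$, and so $t$ commutes with $T$. Thus $\pi(\B)'$ is generated by the $v$'s. By Prop.~\ref{equiv} again, restriction to constants is an isomorphism from $R(\tilde G_\pi)''$ onto $\pi(\B)'$. By the Peter--Weyl theorem $\mathcal L$ contains every $\xi\in\Xi_\pi$, with multiplicity $\dim\xi$. This gives the decomposition.

A minimal projection of $R(\tilde G_\pi)''$ of type $\xi$ has rank $\dim\xi$ on $\mathcal L$. So $\hat\rho_{\pi,\xi}$ is the sum of $\dim\xi$ copies of the integral in (\ref{model}). If $G/H$ is finite, (\ref{index}) follows from Lemma~\ref{dim}. Otherwise $\hat\rho_{\pi,\xi}$ has an infinite dimensional commutant, and both sides of (\ref{index}) are infinite.
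\end{proof}

The group $G$ acts on classes of pairs $(\pi,\xi)$ through the isomorphisms $(h,v)\mapsto(aha^{-1},v)$ from $\tilde G_\pi$ to $\tilde G_{{}^a\pi}$. The class of $\rho_{\pi,\xi}$ depends only on the orbit, since ${}^a\pi|_\B=\pi|_\B$.

\begin{theorem}\label{main}
Let $\A$ be a conformal net and let $G$ be any closed subgroup of $\Aut(\A)$.

(1) Every irreducible representation $\rho$ of $\A^G$ is a subrepresentation of the restriction of an irreducible $g$-twisted representation of $\A$, for some $g\in G$. The conjugacy class of $g$ in $G$ is determined by $\rho$, and every conjugacy class occurs.

(2) The map $(\pi,\xi)\mapsto\rho_{\pi,\xi}$ is an injection from the $G$-orbits of pairs with $\pi$ regular to the classes of irreducible representations of $\A^G$. Its image contains all classes of finite index, and the dimensions are given by (\ref{index}).

(3) If $\A$ is completely rational, then every $\pi$ is regular and this map is a bijection. For each $g$ the $g$-twisted $\pi$ are counted by Th.~\ref{count}, and $\rho_{\pi,\xi}$ has finite index if and only if $G_\pi$ is open in $G$.
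\end{theorem}

\begin{proof}
(1) Decompose $\hat\rho=\int^\oplus\pi_y\,dy$ into irreducibles. Almost every $\pi_y$ is twisted by an element of $G$, by Lemma~\ref{tannaka}. Let $\eta=(\eta_y)$ be a unit vector in $\H_\rho$. It defines a pure state $\omega$ on the separable $C^*$-algebra freely generated by the algebras $\mathfrak C_J\cap\B(J)$ of Lemma~\ref{disint}. For each measurable set $S$ the functional of $1_S\eta$ is dominated by $\omega$, so it equals $\|1_S\eta\|^2\omega$. By separability the functional of $\eta_y$ equals $\|\eta_y\|^2\omega$ for almost every $y$. For such a $y$ with $\eta_y\ne0$, the vector $\eta_y$ generates a copy of $\rho$ in $\pi_y|_\B$.

Suppose that $\rho\prec\pi|_\B$ with $\pi$ irreducible and $g$-twisted. The sum $\Tr C_\sigma$ of the diagonal entries of $C_\sigma$ is defined in any $G$-periodic representation. In $\Pi$ it is the scalar $\Tr\sigma(g)$, and by (\ref{quasi}) it has the same value in $\hat\rho$. Characters separate conjugacy classes, so $\rho$ determines the class of $g$.

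Given $g$, take $\pi$ from Prop.~\ref{exist}. Disintegrate $\Pi$, together with the action of $G$, over a maximal abelian subalgebra of $(\Pi(\A)')^G$. Almost every fibre is an irreducible equivariant representation in which $\Tr C_\sigma=\Tr\sigma(g)$ for all $\sigma$. By Prop.~\ref{equiv} such a fibre is $\hat\rho$ for an irreducible $\rho$, and the class attached to $\rho$ is that of $g$.

(2) Suppose $\rho_{\pi,\xi}\cong\rho_{\pi',\xi'}$. By (\ref{quasi}), $\Pi$ and $\Pi'$ are quasi-equivalent. By (\ref{model}) and the uniqueness of the central decomposition, $\pi'\cong{}^a\pi$ for some $a$. We may therefore assume $\pi'=\pi$, and then $\xi'=\xi$ by Prop.~\ref{SW}. The assertion on finite index follows from (1), Lemma~\ref{isregular}(2) and Prop.~\ref{SW}.

(3) Combine (1) and (2) with Lemma~\ref{isregular}(1), Prop.~\ref{SW} and Th.~\ref{count}.
\end{proof}

\section{Affine orbifold nets}

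Let $K$ be a compact, simple, simply connected Lie group with Lie algebra $\mathfrak k$, and let $\mathfrak g=\mathfrak k_{\mathbb C}$. Let $\A=\A_{K_k}$ be its net at level $k\ge1$. It is completely rational, and every level $k$ integrable highest weight module defines a representation of it \cite{GF,G1,Te}. The group $\Aut(K)$ acts faithfully on $\A$. To apply Th.~\ref{main} to its closed subgroups we have to identify the twisted representations.

\subsection{Twisted affine algebras}

Put $e_r(t)=e^{2\pi irt}$. Let $\J$ and $\T$ be the current and the Sugawara stress tensor on $\H$, with $\J(e_nX)=X(n)$ and $\T(e_n)=L_n$. We evaluate them on a compactly supported function on $\R$ by first making it periodic. The algebra $\A(I)$ is generated by the $e^{\J(f)}$ with $f\in C_c^\infty(I,\mathfrak k)$.

Every element of $\Aut(K)$ has the form $(\Ad u)\nu$, where $u\in K$ and $\nu$ is a diagram automorphism, of order $m\le3$. Let $L_\nu\mathfrak g$ consist of the smooth $F:\R\to\mathfrak g$ with $F(t+1)=\nu^{-1}F(t)$. For compactly supported $f$ put
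\[
f^\nu(t)=\sum_{n\in\Z}\nu^nf(t+n)\in L_\nu\mathfrak g .
\]
The elements $X(r)=e_rX$ of $L_\nu\mathfrak g$ give the twisted affine algebra, with level $k$ relations
\begin{equation}\label{KM}
[X(r),Y(r')]=[X,Y](r+r')+kr\,\delta_{r+r',0}\,(X,Y).
\end{equation}
Here long roots of $\mathfrak g$ have squared length $2$. Its unitary highest weight modules are the integrable ones. They are labelled by the set $P_\nu^k$ of solutions of $\sum_ia_i^\vee\Lambda_i=k$ in non-negative integers \cite[Ch.~8, 11, 12]{Kac}. By the tables in \cite{Kac}, the dual labels $a_i^\vee$ are the sums of the untwisted dual labels over the orbits of $\nu$. As in \cite{X}, it follows that
\begin{equation}\label{labels}
\#P_\nu^k=\#\{\lambda\in P_1^k:\nu\lambda=\lambda\}.
\end{equation}

Xu passes from loop group representations to solitons. We go in the opposite direction, as Henriques \cite{He} does for $\nu=1$. Our tool is a local energy bound of a kind due to Carpi and Weiner (cf.\ \cite{CTW}).

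\begin{lemma}\label{bound}
Let $I\in\I$ and let $\chi\in C_c^\infty(I)$ be real. There is a constant $C$ such that
\[
\|\J(f)\eta\|\le C\|f\|_{C^2}\big(\|\eta\|+\|\T(\chi^2)\eta\|\big)
\]
for all finite energy vectors $\eta\in\H$ and all smooth $\mathfrak g$-valued $f$ with $\chi f=f$.
\end{lemma}

\begin{proof}
Let $X_\alpha$ be an orthonormal basis of $i\mathfrak k$, and put $A_{\alpha,n}=\J(\chi e_nX_\alpha)$. Then $A_{\alpha,n}^*=A_{\alpha,-n}$ and $[A_{\alpha,n},A_{\alpha,-n}]=kn\|\chi\|_2^2$. Expanding $\chi$ in its Fourier series, the Sugawara formula gives
\[
2(k+h^\vee)\,\T(\chi^2)=\sum_\alpha\sum_{n\in\Z}:\!A_{\alpha,-n}A_{\alpha,n}\!:
\]
as quadratic forms on finite energy vectors. Here $h^\vee$ is the dual Coxeter number, and normal ordering subtracts the vacuum expectation. The terms for $n$ and $-n$ are equal. Also $\sum_{n\ge0}\|A_{\alpha,n}\Omega\|^2=k\sum_{n\ge0}\sum_{l>0}l\,|\hat\chi(n+l)|^2$ is finite. Therefore
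\[
\sum_\alpha\sum_{n\ge0}\|A_{\alpha,n}\eta\|^2\le2(k+h^\vee)\lan\T(\chi^2)\eta,\eta\ran+C'\|\eta\|^2 .
\]
Using the commutator for $n<0$, we get $\|A_{\alpha,n}\eta\|\le C''(1+|n|)^{1/2}(\|\eta\|+\|\T(\chi^2)\eta\|)$ for all $n$. Now write $f=\sum_n\chi e_n\hat f(n)$ and sum.
\end{proof}

\begin{proposition}\label{diff}
Let $\pi$ be an irreducible $\nu$-twisted representation of $\A$. Then $\H_\pi$ is the completion of a module $\Lambda\in P_\nu^k$, with currents $\J_\Lambda$, in such a way that
\begin{equation}\label{piL}
\pi_I(e^{\J(f)})=e^{\J_\Lambda(f^\nu)},\qquad f\in C_c^\infty(I,\mathfrak k).
\end{equation}
\end{proposition}

\begin{proof}
The restriction of $\pi$ to the Virasoro subnet is an ordinary representation, and so it is a direct integral of irreducibles. Each irreducible acts on a unitary highest weight Virasoro module, and sends a local $e^{i\T(\chi)}$ to the corresponding operator of that module \cite{C3,W1,W2}. Let $L_0\ge0$ be the integral of their conformal Hamiltonians. The rotations $e^{2\pi itL_0}$ are finite products of operators $\pi_J(U(\phi))$ \cite{DFK}. By (\ref{cov}) they implement the translations of $\R$ in $\pi$. In particular $e^{2\pi imL_0}$ is a scalar, so the spectrum of $L_0$ lies in $h+\frac1m\Z_{\ge0}$ for some $h$.

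Write $\pi_I=\Ad w$ with $w:\H\to\H_\pi$ unitary. For $f\in C_c^\infty(I,\mathfrak k)$ let $\J^\pi(f)=w\J(f)w^*$. This is the generator of $\pi_I(e^{t\J(f)})$, so it does not depend on $I$ or $w$. The linear energy bound for the stress tensor \cite{GW} has a constant independent of the highest weight. Hence $w\T(\chi^2)w^*(1+L_0)^{-1}$ is bounded for real $\chi\in C_c^\infty(I)$. Finite energy vectors form a core for $\T(\chi^2)$, so Lemma~\ref{bound} extends to its whole domain. We obtain
\begin{equation}\label{lin}
\|\J^\pi(f)\eta\|\le C\|f\|_{C^2}\|(1+L_0)\eta\|,\qquad\eta\in D(L_0),
\end{equation}
for $f$ supported in a fixed compact subset of $I$. The same approximation shows that on $D(L_0)$ the map $f\mapsto\J^\pi(f)$ is linear, and that the current commutation relations hold there as sesquilinear forms for functions supported in $I$.

By a partition of unity and complex linearity, $\J^\pi$ extends on $D(L_0)$ to all of $C_c^\infty(\R,\mathfrak g)$. The twisting gives $\J^\pi(f(\cdot-1))=\J^\pi(\nu f)$. Choose $\psi\in C_c^\infty(\R)$ with $\sum_n\psi(t+n)=1$. Then $\J^\pi(f)=\J^\pi(\psi f^\nu)$, so $\J^\pi$ descends to $L_\nu\mathfrak g$ and satisfies (\ref{lin}) there. After an integer translation of one of them, any two short intervals lie in a common member of $\I$. So the commutation relations hold as forms on all of $L_\nu\mathfrak g$. By covariance $\J^\pi(e_rX)$ lowers $L_0$ by $r$. These operators therefore give a unitary representation of (\ref{KM}) on the algebraic sum of the eigenspaces of $L_0$.

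The compact semisimple algebra $\mathfrak k^\nu$ acts on the lowest eigenspace by bounded operators. So this space contains a highest weight vector, which generates a unitary module $\Lambda\in P_\nu^k$. The projection $P$ onto its closure commutes with $L_0$ and with the modes. By (\ref{lin}) it commutes with every $\J^\pi(F)$ on $D(L_0)$.

The commutator $[L_0,\J^\pi(F)]$ is a multiple of $\J^\pi(F')$, which is form bounded by $1+L_0$ by (\ref{lin}) and interpolation. By Nelson's commutator theorem \cite[Th.~X.37]{RS}, $\J^\pi(F)$ is essentially skew-adjoint on $D(L_0)$ for $\mathfrak k$-valued $F$. Hence $P$ commutes with every $\pi_I(e^{\J(f)})$. Since $\pi$ is irreducible, $P=1$, and (\ref{piL}) follows.
\end{proof}

\subsection{General automorphisms}

For $u\in K$ choose a smooth $\gamma:\R\to K$ with $\gamma(t+1)=\gamma(t)u$. Let $(\beta_u)_I$ be the automorphism of $\A(I)$ implemented by any loop which agrees with $\gamma$ on $I$. Then $\beta_u$ is $\Ad u$-twisted. Two choices of $\gamma$ differ by a loop, so the class of $\beta_u$ depends only on $u$. Taking $\gamma=1$ on $I_-$ shows that
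\begin{equation}\label{beta}
\beta_u\beta_{u'}\cong\beta_{uu'},\qquad{}^a\beta_u\cong\beta_{a(u)},\qquad d(\beta_u)=1 .
\end{equation}

\begin{theorem}\label{affine}
(1) For each $\Lambda\in P_\nu^k$, formula (\ref{piL}) defines an irreducible $\nu$-twisted representation $\pi_\Lambda$ of $\A_{K_k}$. For $g=(\Ad u)\nu$ of any order, the $\beta_u\pi_\Lambda$ with $\Lambda\in P_\nu^k$ form a complete list of the irreducible $g$-twisted representations, without repetition.

(2) Let $G\subset\Aut(K)$ be closed. The irreducible representations of $\A_{K_k}^G$ are the $\rho_{\pi,\xi}$ with $\pi=\beta_u\pi_\Lambda$, $(\Ad u)\nu\in G$ and $\xi\in\Xi_\pi$. Two of them are equivalent exactly when the pairs lie in the same $G$-orbit, and $d(\rho_{\pi,\xi})=[G:G_\pi]\dim\xi\;d(\pi_\Lambda)$.
\end{theorem}

\begin{proof}
By (\ref{piL}), $\Lambda$ determines $\pi$. So Prop.~\ref{diff} gives an injection from the irreducible $\nu$-twisted classes to $P_\nu^k$. For $\nu=1$ it is onto, as recalled above, and it commutes with diagram automorphisms. For general $\nu$ the two finite sets therefore have the same size, by Th.~\ref{count} and (\ref{labels}). By (\ref{beta}), multiplication by $\beta_u$ is a bijection from the irreducible $\nu$-twisted classes to the irreducible $g$-twisted ones. This proves (1), and (2) follows from Th.~\ref{main}.
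\end{proof}

For $K=SU(n)$ and $G$ generated by complex conjugation, $\Xi_\pi$ has two elements if $G_\pi=G$ and one otherwise. This recovers the list in \cite[Th.~3.9]{X}. We do not compute the finitely many numbers $d(\pi_\Lambda)$ for $\nu\ne1$; for the corresponding algebraic fusion rules see \cite{DM,DLi}. If $G$ consists of inner automorphisms, then by (\ref{beta}) the stabilizer of $\pi=\beta_u\pi_\Lambda$ is
\begin{equation}\label{stab}
G_\pi=\{\Ad b\in G:\ z=u^{-1}bub^{-1}\text{ is central and }\beta_z\pi_\Lambda\cong\pi_\Lambda\}.
\end{equation}

\section{Examples of fusion rules}

Let $\A$ and $G$ be arbitrary. For $i=1,2$ let $\rho_i=\rho_{\pi_i,\xi_i}$ with $\pi_i$ regular, and put $H_i=G_{\pi_i}$. The group $H_i$ contains the twist of $\pi_i$, since translation by $1$ is unitarily implemented by (\ref{cov}). Let $\tau_i$ be the sum of $\dim\xi_i$ copies of $\pi_i$, with $h\in H_i$ acting by $v\otimes\bar\xi_i(h,v)$. Then $\tau_i$ is $H_i$-equivariant, and $\rho_i$ is the representation of $\B$ on its fixed vectors.

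By the remark after Prop.~\ref{equiv}, applied to $H_i$, we may take $\tau_i$ localized with the vacuum action of $H_i$. Then ${}^b\tau_2=b\circ\tau_2\circ b^{-1}$ depends only on $bH_2$, and $\tau_1\,{}^b\tau_2$ is covariant under $H_b=H_1\cap bH_2b^{-1}$. We write $(\tau_1\,{}^b\tau_2)^{H_b}$ for the representation of $\B$ on $\H^{H_b}$. The following is the analogue of Mackey's tensor product theorem.

\begin{proposition}\label{fusion}
With respect to the image of Haar measure,
\[
\rho_1\rho_2\cong\int^\oplus_{H_1\backslash G/H_2}(\tau_1\,{}^b\tau_2)^{H_b}\,db .
\]
\end{proposition}

\begin{proof}
Let $\kappa=\int_{G/H_2}^\oplus{}^b\tau_2$ act on $\H\otimes L^2(G/H_2)$, with the diagonal action of $G$. It is equivariant. Its fixed vectors are the functions $bH_2\mapsto b\eta$ with $\eta\in\H^{H_2}$, so $\kappa^G\cong\rho_2$. Take $\rho_2$ and $\hat\rho_2$ localized. By Prop.~\ref{equiv} there is a $G$-equivariant unitary $w:\H\to\H\otimes L^2(G/H_2)$ from $\hat\rho_2$ to $\kappa$. Regard $w$ as a column. Its entries commute with $\A(I_-)$, so they lie in $\A(I_0)$.

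Apply the normal endomorphism $(\tau_1)_{I_+}$ to the entries. The result $w'$ is a unitary with entries in $\A(I_0)$. It is $H_1$-equivariant because $\tau_1$ commutes with $H_1$. For $x\in\A(I_+)$ it satisfies
\[
w'\,\tau_1(\hat\rho_2(x))=\Big(\int^\oplus_{G/H_2}\tau_1({}^b\tau_2(x))\Big)w' .
\]
Now restrict to $\B$ and to $H_1$-fixed vectors. On the left we get the representation on $\H^{H_1}$ which is $\rho_1$ on $I_-$ and $\rho_1\circ\rho_2$ on $I_+$. This is equivalent to $\rho_1\rho_2$. On the right we get the $H_1$-equivariant functions $G/H_2\to\H$. Evaluation along a Borel section of the double coset space identifies them with $\int^\oplus\H^{H_b}\,db$.
\end{proof}

\subsection{The case $c=1$}

Let $K=SU(2)$, $k=1$ and $G=SO(3)$. Then $\B$ is the Virasoro net with $c=1$ \cite{Re}. For $p\in\R\smallsetminus\frac12\Z$ let $[p]$ be its irreducible representation with lowest energy $p^2$. These continuum sectors were studied through this inclusion in \cite{Fr,RT,C2}, and Rehren and Tuneke \cite{RT} computed their products with the degenerate sectors. We determine the product of two continuum sectors. The answer agrees with the selection rule of \cite{RW}, which was related to this orbifold on physical grounds in \cite{GS}. Direct integral fusion rules for a $\Z_2$-orbifold of the Heisenberg net were obtained in \cite{MS3}.

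\begin{corollary}
For $p_1,p_2\notin\frac12\Z$ we have $[p_1][p_2]\cong\int_S^\oplus[p]\,dp$, with Lebesgue measure and multiplicity one, where
\[
S=\{p>0:\ |\cos2\pi p-\cos2\pi p_1\cos2\pi p_2|<|\sin2\pi p_1\sin2\pi p_2|\}.
\]
\end{corollary}

\begin{proof}
Put $u(p)=\mathrm{diag}(e^{2\pi ip},e^{-2\pi ip})$. Under the Cartan current, $\H$ is the sum of the Fock spaces of charge $n\in\Z$, where charge $q$ has lowest energy $q^2$. The choice $\gamma(t)=u(pt)$ shows that $\beta_{u(p)}$ shifts the charge by $p$, up to a sign which plays no role. A Fock space of charge $q\notin\frac12\Z$ is irreducible under the Virasoro algebra. So
\begin{equation}\label{fock}
\beta_{u(p)}|_\B\cong\bigoplus_{n\in\Z}[p+n],\qquad p\notin\tfrac12\Z .
\end{equation}
Also $\beta_{-1}$ has lowest energy $1/4$, so it is not the vacuum. By (\ref{stab}) the stabilizer of $\beta_{u(p_i)}$ is $SO(2)$. Its central extension is abelian, so $[p_i]=\rho_{\pi_i,\xi_i}$ with $\pi_i=\beta_{u(p_i)}$ and $\dim\xi_i=1$.

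The double coset of $b\in SO(3)$ is determined by the cosine $x$ of the angle between the axis of $SO(2)$ and its image under $b$. The variable $x$ is uniformly distributed on $[-1,1]$, and $H_b$ is trivial for $|x|<1$. By (\ref{beta}), $\tau_1\,{}^b\tau_2\cong\beta_{u(p_1)b(u(p_2))}$. The element $u(p_1)b(u(p_2))$ is conjugate to $u(p)$, where $0<p<\frac12$ and
\[
\cos2\pi p=\cos2\pi p_1\cos2\pi p_2-x\sin2\pi p_1\sin2\pi p_2 .
\]
By (\ref{fock}) the fibre over $x$ in Prop.~\ref{fusion} is the sum of the $[q]$ with $q>0$ and $\cos2\pi q=\cos2\pi p$, each taken once. The map $x\mapsto p$ is a diffeomorphism from $(-1,1)$ onto $S\cap(0,\frac12)$, and the result follows.
\end{proof}

\begin{thebibliography}{CKLW}
\small
\bibitem[BDH]{BDH} A. Bartels, C. L. Douglas, A. Henriques, Conformal nets I: coordinate-free nets, arXiv:1302.2604.
\bibitem[Bi]{Bi} M. Bischoff, The rank of $G$-crossed braided extensions of modular tensor categories, Contemp. Math. 747 (2020).
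\bibitem[BEK]{BEK} J. B\"ockenhauer, D. E. Evans, Y. Kawahigashi, Chiral structure of modular invariants for subfactors, Comm. Math. Phys. 210 (2000).
\bibitem[C1]{C1} S. Carpi, Classification of subsystems for the Haag--Kastler nets generated by $c=1$ chiral current algebras, Lett. Math. Phys. 47 (1999).
\bibitem[C2]{C2} S. Carpi, The Virasoro algebra and sectors with infinite statistical dimension, Ann. Henri Poincar\'e 4 (2003).
\bibitem[C3]{C3} S. Carpi, On the representation theory of Virasoro nets, Comm. Math. Phys. 244 (2004).
\bibitem[CKLW]{CKLW} S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner, From vertex operator algebras to conformal nets and back, Mem. Amer. Math. Soc. 254 (2018).
\bibitem[CTW]{CTW} S. Carpi, Y. Tanimoto, M. Weiner, Local energy bounds and strong locality in chiral CFT, Comm. Math. Phys. 390 (2022).
\bibitem[DFK]{DFK} C. D'Antoni, K. Fredenhagen, S. K\"oster, Implementation of conformal covariance by diffeomorphism symmetry, Lett. Math. Phys. 67 (2004).
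\bibitem[DM]{DM} T. Deshpande, S. Mukhopadhyay, Crossed modular categories and the Verlinde formula for twisted conformal blocks, arXiv:1909.10799.
\bibitem[Di]{Di} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.
\bibitem[DLi]{DLi} C. Dong, X. Lin, Twisted Verlinde formula for vertex operator algebras, arXiv:2310.15563.
\bibitem[DRX]{DRX} C. Dong, L. Ren, F. Xu, On orbifold theory, Adv. Math. 321 (2017).
\bibitem[DL]{DL} S. Doplicher, R. Longo, Standard and split inclusions of von Neumann algebras, Invent. Math. 75 (1984).
\bibitem[Fr]{Fr} K. Fredenhagen, Superselection sectors with infinite statistical dimension, in \emph{Subfactors}, World Scientific, 1994.
\bibitem[GF]{GF} F. Gabbiani, J. Fr\"ohlich, Operator algebras and conformal field theory, Comm. Math. Phys. 155 (1993).
\bibitem[GS]{GS} M. R. Gaberdiel, P. Suchanek, Limits of minimal models and continuous orbifolds, JHEP 03 (2012).
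\bibitem[GW]{GW} R. Goodman, N. Wallach, Projective unitary positive-energy representations of $\mathrm{Diff}(S^1)$, J. Funct. Anal. 63 (1985).
\bibitem[G1]{G1} B. Gui, Unbounded field operators in categorical extensions of conformal nets, arXiv:2010.03095.
\bibitem[G2]{G2} B. Gui, Minkowskian open/closed conformal field theory possibly without vacuum: the Cardy case, arXiv:2606.30928.
\bibitem[GL]{GL} D. Guido, R. Longo, The conformal spin and statistics theorem, Comm. Math. Phys. 181 (1996).
\bibitem[He]{He} A. Henriques, Loop groups and diffeomorphism groups of the circle as colimits, arXiv:1706.08471.
\bibitem[ILP]{ILP} M. Izumi, R. Longo, S. Popa, A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras, J. Funct. Anal. 155 (1998).
\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
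\bibitem[KLM]{KLM} Y. Kawahigashi, R. Longo, M. M\"uger, Multi-interval subfactors and modularity of representations in conformal field theory, Comm. Math. Phys. 219 (2001).
\bibitem[LR]{LR} R. Longo, K.-H. Rehren, Nets of subfactors, Rev. Math. Phys. 7 (1995).
\bibitem[LX]{LX} R. Longo, F. Xu, Topological sectors and a dichotomy in conformal field theory, Comm. Math. Phys. 251 (2004).
\bibitem[MS1]{MS1} A. Mar\'in-Salvador, Twisted representations of conformal nets and crossed balanced tensor categories, arXiv:2606.03623.
\bibitem[MS2]{MS2} A. Mar\'in-Salvador, Balanced tensor categories of representations of fixed-points conformal nets, arXiv:2606.06402.
\bibitem[MS3]{MS3} A. Mar\'in-Salvador, The crossed braided tensor category of twisted and untwisted representations of the Heisenberg conformal net, arXiv:2608.02574.
\bibitem[MTW]{MTW} V. Morinelli, Y. Tanimoto, M. Weiner, Conformal covariance and the split property, Comm. Math. Phys. 357 (2018).
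\bibitem[Mu]{Mu} M. M\"uger, Conformal orbifold theories and braided crossed $G$-categories, Comm. Math. Phys. 260 (2005).
\bibitem[OA]{OA} OpenAI, Strongly rational unitary vertex operator algebras and conformal nets, preprint, 2026, github.com/openai/math.
\bibitem[RS]{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical physics II}, Academic Press, 1975.
\bibitem[Reg]{Reg} Regularity of vertex operator algebras and their fixed-point subalgebras, arXiv:2612.16197.
\bibitem[Re]{Re} K.-H. Rehren, A new view of the Virasoro algebra, Lett. Math. Phys. 30 (1994).
\bibitem[RT]{RT} K.-H. Rehren, H. R. Tuneke, Fusion rules for the continuum sectors of the Virasoro algebra with $c=1$, arXiv:math-ph/0007011.
\bibitem[RW]{RW} I. Runkel, G. M. T. Watts, A non-rational CFT with $c=1$ as a limit of minimal models, JHEP 09 (2001).
\bibitem[Ta]{Ta} M. Takesaki, Covariant representations of $C^*$-algebras and their locally compact automorphism groups, Acta Math. 119 (1967).
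\bibitem[Te]{Te} J. E. Tener, Fusion and positivity in chiral conformal field theory, Geom. Funct. Anal. 34 (2024).
\bibitem[W1]{W1} M. Weiner, Conformal covariance and positivity of energy in charged sectors, Comm. Math. Phys. 265 (2006).
\bibitem[W2]{W2} M. Weiner, Local equivalence of representations of $\mathrm{Diff}^+(S^1)$ corresponding to different highest weights, Comm. Math. Phys. 352 (2017).
\bibitem[X]{X} F. Xu, On affine orbifold nets associated with outer automorphisms, arXiv preprint, February 2010.
\end{thebibliography}

\end{document}
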